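\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand\be{\begin{equation}}
\newcommand\ee{\end{equation}}
\newcommand\R{\mathbb R}
\newcommand\Rnp{\mathbb R^n_+}
\newcommand\LL{\mathcal L}
\newcommand\eps{\varepsilon}
\allowdisplaybreaks

\title[Ancient solutions of diffusive Hamilton-Jacobi equations]
{One-dimensional symmetry and asymptotic classification of ancient solutions of superquadratic diffusive Hamilton-Jacobi equations in a half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study ancient solutions of $u_t-\Delta u=|\nabla u|^p$ in a half-space, with zero boundary values. For $p>2$ we prove that every ancient solution depends only on time and on the normal variable. No assumption is made on sign, on growth, or on the gradient at the boundary. This symmetry was obtained by Filippucci, Pucci and Souplet for stationary solutions, and by Chabi and Souplet for solutions which are entire or uniformly sublinear. We show that it fails for every $p\in(1,2]$.

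We then determine all possible behaviors as $t\to-\infty$. Each ancient solution decreases to a steady state, and on the hyperbolic scale it converges to $\max_{k\in\Sigma}(kx_n+k^pt)$ for a closed set $\Sigma\subset[0,\infty)$ containing $0$. Every such set occurs, and the solutions with finite $\Sigma$ are classified exactly. In particular, the critical growth for stationarity is linear, which answers a question of Chabi and Souplet.

\smallskip
{\bf Keywords.} Diffusive Hamilton-Jacobi equations, Liouville-type theorem, ancient solutions, one-dimensional symmetry, semiconvexity.
\end{abstract}

\maketitle

\section{Introduction and main results}

This article is concerned with the problem
\be\label{pb}
\begin{cases}
u_t-\Delta u=|\nabla u|^p & \mbox{in } \Rnp\times(-\infty,T),\\
u=0 & \mbox{on } \partial\Rnp\times(-\infty,T),
\end{cases}
\ee
where $\Rnp=\{x=(\tilde x,x_n)\in\R^n;\ x_n>0\}$ and $p>1$. An {\it ancient solution} is a function
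$$u\in C^{2,1}\bigl(\Rnp\times(-\infty,T)\bigr)\cap C\bigl(\overline{\Rnp}\times(-\infty,T)\bigr)$$
which satisfies \eqref{pb} pointwise, for some $T\le\infty$. It is {\it entire} if $T=\infty$. We have two aims:

\begin{itemize}
\item[(i)] to extend the elliptic symmetry theorem of Filippucci, Pucci and Souplet \cite[Theorem~1.1]{FPS} to arbitrary ancient solutions;
\item[(ii)] to describe the nonstationary ancient solutions, and to find the exact growth condition which excludes them.
\end{itemize}

Our main result is the following Liouville-type theorem.

\begin{thm}\label{thmSym}
Let $p>2$. Then every ancient solution of \eqref{pb} depends only on the variables $x_n$ and $t$.
\end{thm}

The range of $p$ cannot be enlarged.

\begin{thm}\label{thmSub}
Let $n\ge2$ and $1<p\le2$. Then \eqref{pb} has a nonnegative entire solution such that $u\to0$ as $x_1\to-\infty$ and $u\to\infty$ as $x_1\to\infty$, the other variables being fixed.
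\end{thm}

\begin{rem}
(a) For stationary solutions, one-dimensional symmetry was proved in \cite{FPS} when $p>2$, by means of the gradient estimate of Lions \cite{Li}. When $1<p\le2$ it is due to Porretta and V\'eron \cite{PV} for bounded solutions and to Porretta and Souplet \cite{PS} in general. Applications of such results to gradient blow-up are given in \cite{FPS} and \cite{Ch}.

(b) The closest earlier work is that of Chabi and Souplet \cite{CS}. They prove that $u$ is stationary and one-dimensional if $p>2$ and $u$ is entire \cite[Theorem~3]{CS}, or if
\be\label{hypCS}
\sup\bigl\{|u(x,t)|;\ x_n<R,\ t\le t_1\bigr\}=o(R)\quad\mbox{as $R\to\infty$, for each $t_1<T$}
\ee
\cite[Theorem~5]{CS}. They also construct nonstationary self-similar solutions growing like $x_n^{p/(p-1)}$ \cite[Theorem~4]{CS}. Symmetry was thus known only under hypotheses which force $u$ to be stationary. Theorem~\ref{thmSym} covers all the nonstationary solutions as well, and Theorem~\ref{thmEx} below shows that these form a large class.

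(c) For $p=2$, explicit examples as in Theorem~\ref{thmSub} appear in \cite[Remark~2.3]{CS}. For $1<p<2$, Jleli and Samet \cite{JS} recently constructed nonstationary entire solutions, but theirs are one-dimensional.
\end{rem}

From now on in this section, $p>2$. Set $\beta=1/(p-1)\in(0,1)$. The one-dimensional steady states of \eqref{pb} are
$$U_0(s)=\frac{\beta^\beta}{1-\beta}\,s^{1-\beta},\qquad U_\alpha(s)=U_0(s+\alpha)-U_0(\alpha)\quad(0<\alpha<\infty),\qquad U_\infty=0.$$
In view of Theorem~\ref{thmSym} we write $u=u(x_n,t)$. The next result gives the basic shape of an ancient solution.

\begin{thm}\label{thmMon}
Let $p>2$ and let $u$ be an ancient solution of \eqref{pb}. Then
\be\label{shape}
u_t\ge0,\qquad u_{x_n}\ge0,\qquad u_{x_nx_n}\ge U_0''(x_n).
\ee
There exists $\alpha=\alpha(u)\in[0,\infty]$ such that $u(\cdot,t)\to U_\alpha$ as $t\to-\infty$, locally uniformly in $[0,\infty)$. If $\alpha=0$, then $u\equiv U_0$.
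\end{thm}

The last inequality in \eqref{shape} also reads $|\nabla u|^p-u_t\le(\beta/x_n)^{1+\beta}$. This is an estimate of Li-Yau type (cf.~\cite{LY} and \cite[Theorem~7]{CS}), in which $U_0$ gives equality.

We turn to the behavior at distance of order $|t|$ from the boundary. Call a set $\Sigma\subset[0,\infty)$ {\it admissible} if it is closed and contains $0$, and put
$$\Phi_\Sigma(x_n,t)=\max_{k\in\Sigma}\,(kx_n+k^pt),\qquad x_n>0,\ t<0.$$

\begin{thm}\label{thmAsy}
Let $p>2$ and let $u$ be an ancient solution of \eqref{pb}.

(i) There is a unique admissible set $\Sigma=\Sigma(u)$ such that
$$\lim_{\lambda\to\infty}\lambda^{-1}u(\lambda x_n,\lambda t)=\Phi_\Sigma(x_n,t),\quad\mbox{locally uniformly in }(0,\infty)\times(-\infty,0).$$

(ii) For every $t<T$, we have $\displaystyle\lim_{x_n\to\infty}u(x_n,t)/x_n=\sup\Sigma\in[0,\infty]$.

(iii) The solution $u$ is stationary if and only if $\Sigma=\{0\}$.
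\end{thm}

It follows at once that \eqref{hypCS} may be replaced by a condition at a single time and along a single sequence of points.

\begin{cor}\label{corGr}
Let $p>2$ and let $u$ be an ancient solution of \eqref{pb}. If
$$\liminf_{x_n\to\infty}\frac{u(\tilde x_0,x_n,t_0)}{x_n}\le0\quad\mbox{for some $\tilde x_0\in\R^{n-1}$ and some $t_0<T$,}$$
then $u\equiv U_\alpha(x_n)$ for some $\alpha\in[0,\infty]$.
\end{cor}

Apart from the rigid case $\alpha=0$, the invariants $\alpha(u)$ and $\Sigma(u)$ obey no restriction.

\begin{thm}\label{thmEx}
Let $p>2$. For every $\alpha\in(0,\infty]$ and every admissible set $\Sigma$, there is an ancient solution of \eqref{pb} with $\alpha(u)=\alpha$ and $\Sigma(u)=\Sigma$.
\end{thm}

When $\Sigma$ is finite, we can list all the corresponding solutions.

\begin{thm}\label{thmFin}
Let $p>2$, $\alpha\in(0,\infty]$, $N\ge1$ and $\Sigma=\{0<k_1<\dots<k_N\}$. For every ancient solution with $\alpha(u)=\alpha$ and $\Sigma(u)=\Sigma$, the limits
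\be\label{phases}
c_j=\lim_{t\to-\infty}\bigl[u(x_n,t)-k_jx_n-k_j^pt\bigr]_{x_n=pk_j^{p-1}|t|},\qquad 1\le j\le N,
\ee
exist and are finite. Each $(c_1,\dots,c_N)\in\R^N$ is attained by such a solution, for some $T$. Two such solutions with the same $c_1,\dots,c_N$ coincide on their common interval of existence.
\end{thm}

\begin{rem}
(a) The critical growth for stationarity when $p\ne2$ is left open in \cite[Remark~2.3(i)]{CS}, and the case $p<2$ was settled in \cite{JS}. For $p>2$ the critical exponent was only known to lie in $[1,1+\beta]$. It is equal to $1$. Indeed, Theorem~\ref{thmEx} with $\Sigma=\{0,k\}$ and \eqref{kappa} below give, for each $k>0$, a nonstationary solution with $0\le u\le kx_n+U_0(x_n)$.

(b) The derivative $u_{x_n}$ solves a viscous conservation law, and the solutions in Theorem~\ref{thmFin} consist of $N$ shocks traveling toward the boundary. For Burgers' equation on the whole line, the Cole-Hopf transformation represents bounded entire solutions by measures, and Gallay and Scheel \cite{GS} relate the support of the measure to the behavior as $t\to-\infty$. Our set $\Sigma$ plays the role of this support, although no linearizing transformation is available. See \cite{BCS} for interacting viscous shocks with other convex fluxes. When $\Sigma$ is infinite, we do not obtain a parametrization of the solutions sharing the same $\alpha$ and $\Sigma$.

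(c) The symmetry proofs in \cite{FPS}, \cite{CS} apply the maximum principle to $u(x+h,t)-u(x,t)$ with $h$ tangential. They require $\nabla u\to0$ as $x_n\to\infty$, which by Theorem~\ref{thmAsy} fails for every nonstationary solution. We use second differences instead, and prove that $u$ is convex in $\tilde x$. The key is a universal lower bound on $D^2u$. One-sided bounds of this kind go back to Oleinik \cite{Ol}; see also \cite{Ha}, \cite{La}. Here the difficulties are that the drift is unbounded and that $|\xi|^p$ is not uniformly convex.
\end{rem}

Theorems~\ref{thmSym}, \ref{thmSub}, \ref{thmMon} and \ref{thmAsy} are proved in Sections~2, 3, 4 and~5, respectively, and Theorems~\ref{thmEx} and \ref{thmFin} in Section~6. The appendix contains a short proof of the a priori estimates from \cite{CS} that we use.

\section{Proof of Theorem~\ref{thmSym}}

Except in Section~3, we assume $p>2$. By restriction and translation in time we take $T=0$. Put $H(\xi)=|\xi|^p$. With a solution $u$ we associate
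$$\LL=\partial_t-\Delta-b\cdot\nabla,\qquad b=DH(\nabla u)=p|\nabla u|^{p-2}\nabla u.$$
Since $D^2H$ is locally H\"older continuous, Schauder theory shows that $u_t$, $\nabla u$ and $D^2u$ are of class $C^{2,1}$ in the interior. For any unit vector $e$, the equation gives
\be\label{ident}
\LL u=-(p-1)|\nabla u|^p,\qquad \LL u_t=\LL u_e=0,\qquad \LL u_{ee}\ge p|\nabla u|^{p-2}|\nabla u_e|^2.
\ee
By the convexity of $H$, we also have
\be\label{conv}
\LL(w-u)\ge w_t-\Delta w-|\nabla w|^p\quad\mbox{for every $w\in C^{2,1}$.}
\ee
The problem is invariant under the scaling $u\mapsto\lambda^{\beta-1}u(\lambda x,\lambda^2t)$.

We start from the following estimates of Chabi and Souplet \cite[Theorem~6]{CS}, which are reproved in the appendix.

\begin{prop}\label{propAp}
There is $C=C(n,p)$ such that every ancient solution satisfies
\be\label{ap}
|u|\le C\bigl(x_n^{1-\beta}+x_n^{1+\beta}|t|^{-\beta}\bigr),\qquad
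|\nabla u|\le C\bigl(x_n^{-\beta}+x_n^{\beta}|t|^{-\beta}\bigr).
\ee
In particular, $|b|\le C(x_n^{-1}+x_n|t|^{-1})$.
\end{prop}

Local estimates will be derived from the next observation, in which $\mathcal C=\overline B_1\times[-1,0]$ and $\rho(x,t)=(1-|x|^2)(1+t)$.

\begin{lem}\label{lemLoc}
Let $m\ge1$ and let $\phi\in C(\mathcal C)$ be of class $C^{2,1}$ where it is positive. Assume that $A:=\max_{\mathcal C}\rho^m\phi>0$, and let $P$ be a maximum point. Then $\phi(0,0)\le A\le\phi(P)$ and, at $P$,
$$|\nabla\phi|\le C\phi\,(\phi/A)^{1/m},\qquad \eps\Delta\phi-\phi_t\le C\phi\,(\phi/A)^{2/m}\quad\mbox{for all }\eps\in(0,1],$$
with $C=C(n,m)$.
\end{lem}

\begin{proof}
The function $A\rho^{-m}$ touches $\phi$ from above at $P$, where $\rho^{-1}=(\phi/A)^{1/m}\ge1$. It suffices to compare derivatives at this point.
\end{proof}

\begin{prop}\label{propHess}
There is $C=C(n,p)$ such that every ancient solution satisfies
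\be\label{hess}
u_{ee}\ge-C\bigl(x_n^{-1-\beta}+|t|^{-(1+\beta)/2}\bigr)\quad\mbox{for all unit vectors $e$.}
\ee
\end{prop}

\begin{proof}
To compensate for the degeneracy of \eqref{ident} at $\nabla u=0$, we consider
$$Z=-u_{ee}-1-\cos u_e.$$
We have $p|s|^{p-2}+\cos s\ge1/2$ for all $s\in\R$, as one sees by separating the cases $|s|\le1$ and $|s|>1$. Since $Z\le-u_{ee}$, it follows from \eqref{ident} that
$$\LL Z\le-\bigl(p|u_e|^{p-2}+\cos u_e\bigr)|\nabla u_e|^2\le-\tfrac12u_{ee}^2\le-\tfrac12Z^2\quad\mbox{in }\{Z>0\}.$$

Fix $(x,t)$. By scaling we may assume $\min(x_n^2,|t|)=4$, and we must bound $Z(x,t)$ from above. Let $r=x_n/2\ge1$ and $\phi(y,s)=Z(x+ry,t+s)$ for $(y,s)\in\mathcal C$. By Proposition~\ref{propAp}, $|b|\le Cr$ at the points involved. If $\phi(0,0)>0$, Lemma~\ref{lemLoc} with $m=2$ gives, at $P$,
$$\tfrac12\phi^2\le r^{-2}\Delta\phi-\phi_s+C|\nabla\phi|\le C\phi^2/A.$$
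Hence $Z(x,t)\le A\le C$.
\end{proof}

Estimate \eqref{hess} is useful only when both $x_n$ and $|t|$ are large. The following maximum principle shows that this is enough.

\begin{lem}\label{lemPL}
Let $t_1<0$, $K>0$ and $D=\Rnp\times(-\infty,t_1]$. Let $z\in C^{2,1}(D)$ and $B:D\to\R^n$ satisfy
$$|B|\le K(x_n+x_n^{-1}),\qquad z\le K(x_n^{1-\beta}+x_n^{1+\beta})\quad\mbox{in }D,$$
and $Lz:=z_t-\Delta z-B\cdot\nabla z\le0$ in $\{z>0\}$. If
\be\label{far}
\lim_{R\to\infty}\ \sup\bigl\{z(x,t);\ x_n\ge R,\ t\le-R\bigr\}\le0,
\ee
then $z\le0$ in $D$.
\end{lem}

\begin{proof}
Given $\eps>0$, choose $R>\max(1,|t_1|)$ such that $z\le\eps$ in $\{x_n\le1/R\}$ and in $\{x_n\ge R,\ t\le-R\}$. In the slab $S=\{1/R\le x_n\le R,\ t\le-R\}$, the function $z$ is bounded above and $|B|\le K_1:=2KR$. For small $\eta>0$,
$$\Psi=1-e^{-(K_1+1)x_n}+\eta\bigl((1+|\tilde x|^2)^{1/2}+|t|\bigr)$$
satisfies $L\Psi>0$ in $S$, and it tends to infinity at infinity in $S$. Let $\sigma>0$. If $z-\eps-\sigma\Psi$ were positive somewhere in $S$, it would attain a positive maximum at a point with $1/R<x_n<R$. This is impossible, since $L(z-\sigma\Psi)<0$ there. Letting $\sigma\to0$, we get $z\le\eps$ for all $t\le-R$.

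Next consider $S'=\{x_n\ge1/R,\ -R\le t\le t_1\}$, where $|B|\le C(1+|x|)$. For large $\Lambda$, the function $\Psi=e^{\Lambda t}(1+|x|^2)$ satisfies $L\Psi>0$ in $S'$, and $z_+=o(\Psi)$ at infinity because $\beta<1$. The same argument gives $z\le\eps$ in $S'$. As $\eps$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmSym}]
Let $h\in\R^{n-1}\times\{0\}$ and
$$z(x,t)=2u(x,t)-u(x+h,t)-u(x-h,t).$$
Applying \eqref{conv} to both translates, we obtain $\LL z\le0$. For any $t_1<0$, the growth conditions of Lemma~\ref{lemPL} hold by Proposition~\ref{propAp}. Condition \eqref{far} holds since, by \eqref{hess},
$$z\le C|h|^2\bigl(x_n^{-1-\beta}+|t|^{-(1+\beta)/2}\bigr).$$
Therefore $z\le0$, and $\tilde x\mapsto u(\tilde x,x_n,t)$ is convex on $\R^{n-1}$. By \eqref{ap} this function is also bounded, so it is constant.
\end{proof}

\section{Proof of Theorem~\ref{thmSub}}

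Let $1<p\le2$. Define a decreasing function $\psi:(0,\infty)\to(0,\infty)$ by
$$\int_{\psi(s)}^\infty\frac{dr}{(1+r^2)^{p/2}-1}=s.$$
Then $\psi'=1-(1+\psi^2)^{p/2}$, so that
$$w(x,t)=x_1+t+\int_1^{x_n}\psi(s)\,ds$$
solves the equation in $\Rnp\times\R$. Since $p\le2$, we have
$$\int_0^1\psi\,ds=\int_{\psi(1)}^\infty\frac{r\,dr}{(1+r^2)^{p/2}-1}=\infty.$$
Thus $w\to-\infty$ as $x_n\to0$, locally uniformly in the other variables.

The translate $\hat w(x,t)=w(x+e_n,t)$ satisfies $\hat w\ge w$ and $1\le|\nabla\hat w|\le M$ for some $M$. Set
$$\sigma=(p-1)M^{p-2},\qquad W=\sigma^{-1}\log(1+e^{\sigma\hat w}),\qquad\theta=\frac{e^{\sigma\hat w}}{1+e^{\sigma\hat w}}.$$
Then $W\ge w_+$ and, using $1-\theta^{p-1}\ge(p-1)(1-\theta)$,
$$W_t-\Delta W-|\nabla W|^p=(\theta-\theta^p)|\nabla\hat w|^p-\sigma\theta(1-\theta)|\nabla\hat w|^2\ge0.$$

Let $g=\chi(w)W$, where $\chi:\R\to[0,1]$ is smooth, vanishes on $(-\infty,-1]$ and equals $1$ on $[0,\infty)$. Then $g$ is smooth, vanishes near $\{x_n=0\}$, and $w_+\le g\le W$. Take smooth bounded domains $\Omega_m$ with $B_m\cap\Rnp\subset\Omega_m\subset\Rnp$.

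We now use the classical theory of equations with at most quadratic growth in the gradient \cite[Chapter~V]{LSU}. It provides a classical solution $u_m$ in $\Omega_m\times(-m,m)$ equal to $g$ on the parabolic boundary. It also provides interior gradient estimates, and H\"older estimates up to the flat boundary, in terms of local bounds on $|u_m|$. By comparison, $w_+\le u_m\le W$. Hence a subsequence converges to an entire solution $u$ of \eqref{pb} with $w_+\le u\le W$, and these bounds give the stated limits. \qed

\section{Proof of Theorem~\ref{thmMon}}

In Sections~4--6 we take $n=1$, as Theorem~\ref{thmSym} allows, and we write
$$Q=(0,\infty)\times(-\infty,0),\qquad v=u_x,\qquad V(x)=U_0'(x)=(\beta/x)^\beta.$$
Note that $V'=-V^p$ and $V''=-H'(V)V'>0$.

\smallskip
{\bf Step 1.} {\it Monotonicity and backward limit.}
Let $h>0$ and $z(x,t)=u(x,t-h)-u(x,t)$. By \eqref{conv}, $z$ is a subsolution for the operator associated with $u(x,t-h)$. Since $u_t\ge u_{xx}$, estimate \eqref{hess} yields \eqref{far}. Lemma~\ref{lemPL} then gives $z\le0$, that is, $u_t\ge0$.

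By \eqref{ap} and parabolic estimates, $u(\cdot,t)$ decreases as $t\to-\infty$ to a solution $U$ of $-U''=|U'|^p$ on $(0,\infty)$ with $|U|\le Cx^{1-\beta}$. Integrating this ODE, we find $U=U_\alpha$ for some $\alpha\in[0,\infty]$. The convergence is locally uniform in $[0,\infty)$ by Dini's theorem. In particular $u\ge0$.

Next, $v_x=u_t-|v|^p\ge-|v|^p$. If $v(x_0,t)<0$, ODE comparison with $0$ gives $v(\cdot,t)<0$ on $(0,x_0]$, contradicting $u\ge0$. So $v\ge0$.

\smallskip
{\bf Step 2.} {\it Sharp bound on $u_{xx}$.}
Let $\delta>0$ and $z(x,t)=V'(x)-v_x(x+\delta,t)$. In this step $v$, $u_t$ and $\LL$ refer to the solution $u(x+\delta,t)$. We have $\LL v_x=H''(v)v_x^2$ and $V'''=-H'(V)V''-H''(V)(V')^2$, hence
$$\LL z=H''(V)(V')^2-H''(v)v_x^2-\bigl(H'(v)-H'(V)\bigr)V''.$$
Where $z>0$, we have $|v_x|>|V'|$ and $v^p=u_t-v_x>V^p$. Since $H'$ and $H''$ are increasing on $[0,\infty)$, it follows that $\LL z\le0$ there.

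By \eqref{hess}, condition \eqref{far} holds, and $z\le C(\delta,t_1)-V^p$ for $t\le t_1<0$. Thus $z$ is bounded above and negative for small $x$, and Lemma~\ref{lemPL} gives $z\le0$. Letting $\delta\to0$ completes the proof of \eqref{shape}.

\smallskip
{\bf Step 3.} {\it The case $\alpha=0$.}
Here $y=u-U_0$ is nonnegative, convex in $x$, and vanishes at $x=0$. Hence $y_x\ge y/x\ge0$ and
\be\label{eqy}
y_t-y_{xx}=(V+y_x)^p-V^p\ge\frac{1+\beta}{x}\,y_x\ge0.
\ee
Suppose $y\not\equiv0$. By the strong maximum principle and Hopf's lemma for the heat operator, there are $t_1<0$ and $c>0$ with $y(x,t_1)\ge cx$ on $(0,1)$. Since $y_t\ge0$, we get $y_x\ge c$ in $(0,1)\times[t_1,0)$. Then \eqref{eqy} and $y_{xx}\ge0$ give $y(x,t)\ge c(t-t_1)/x$ there, which contradicts the boundary condition. \qed

\section{Proof of Theorem~\ref{thmAsy}}

For $\lambda\ge1$ let $u^\lambda(x,t)=\lambda^{-1}u(\lambda x,\lambda t)$. By \eqref{shape} and \eqref{ap}, the function $u^\lambda-\lambda^{-\beta}U_0$ is convex in $x$, and
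\begin{gather}
u^\lambda_t-(u^\lambda_x)^p=\lambda^{-1}u^\lambda_{xx}\ge-(\lambda x)^{-1-\beta},\label{resc1}\\
0\le u^\lambda\le C\bigl(\lambda^{-\beta}x^{1-\beta}+x^{1+\beta}|t|^{-\beta}\bigr),\qquad
0\le u^\lambda_x\le C\bigl((\lambda x)^{-\beta}+x^\beta|t|^{-\beta}\bigr).\label{resc2}
\end{gather}
The main point is to show that the whole family $u^\lambda$ converges, and not only subsequences. For this we prove that $u^\lambda$ is jointly convex in $(x,t)$, up to an error which is summable over dyadic scales.

\begin{lem}\label{lemConv}
Let $\mu=\min(\beta,1/2)$ and let $\mathcal K\subset Q$ be compact and convex. There is $C>0$ such that, for every large $\lambda$, some convex function $g$ on $\mathcal K$ satisfies $|u^\lambda-g|\le C\lambda^{-\mu}$ in $\mathcal K$.
\end{lem}

\begin{proof}
Choose $t_0<t_1<0$ with $\mathcal K\subset(0,\infty)\times[t_0,t_1]$. Constants below do not depend on $\lambda$. The function $f=(u^\lambda(\cdot,t_0)-\lambda^{-\beta}U_0)_+$ is convex and vanishes at $0$, so it is nondecreasing. Also $f\le u^\lambda(\cdot,t_0)$. For $x\ge0$ and $t_0\le t<0$, define $g$ by Hopf's formula \cite{Ho}:
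$$g(x,t)=\sup\bigl\{kx+k^p(t-t_0)+c;\ \ k\ge0,\ \ ky+c\le f(y)\mbox{ for all }y\ge0\bigr\}.$$
Then $g$ is nonnegative, convex, nondecreasing in each variable, and $g(\cdot,t_0)=f$.

\smallskip
{\it Lower bound for $u^\lambda$.} Fix $x>0$, $t\in[t_0,0)$ and $k\ge0$. For $t_0\le\tau\le t$ let $X(\tau)=x+pk^{p-1}(t-\tau)\ge x$. By \eqref{resc1} and the convexity of $H$,
$$\frac{d}{d\tau}\bigl[u^\lambda(X(\tau),\tau)-kX(\tau)-k^p\tau\bigr]=u^\lambda_t-k^p-pk^{p-1}(u^\lambda_x-k)\ge-(\lambda x)^{-1-\beta}.$$
Integrating and taking the supremum, we obtain
\be\label{low}
g\le u^\lambda+|t_0|(\lambda x)^{-1-\beta}.
\ee

{\it Upper bound for $u^\lambda$.} By \eqref{low}, \eqref{resc2} and monotonicity in $x$, we have $g\le C(1+x)^{1+\beta}$ for $t\le t_1/4$. Convexity then gives
$$0\le g_x\le C(1+x)^\beta,\qquad0\le g_t\le C(1+x)^{1+\beta}\quad\mbox{a.e. for }t\le t_1/2.$$
At an interior point where $g$ is differentiable, the gradients $(k,k^p)$ of a maximizing sequence of affine functions converge to the gradient of $g$. So $g_t=g_x^p$ a.e.

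Let $\eta$ be a smooth probability density supported in $(0,1)^2$, let $r=\lambda^{-1/2}\le|t_1|/2$, and set
$$W(x,t)=\iint g(x+ry,t+rs)\,\eta(y,s)\,dy\,ds,\qquad x\ge0,\ t_0\le t\le t_1.$$
Then $W\ge g$ and $W_{xx}\le Cr^{-1}(1+x)$, and $W\le g+Cr$ in $\mathcal K$. Jensen's inequality gives $W_t\ge W_x^p$. With $\LL_\lambda=\partial_t-\lambda^{-1}\partial_x^2-p(u_x^\lambda)^{p-1}\partial_x$, we obtain as in \eqref{conv}
$$\LL_\lambda(u^\lambda-W)\le\lambda^{-1}W_{xx}\le C\lambda^{-1/2}(1+x).$$

We work in $\{x\ge1/\lambda,\ t_0\le t\le t_1\}$, where the drift of $\LL_\lambda$ is at most $C(1+x)$. There $\Psi=e^{\Lambda(t-t_0)}(1+x)$ satisfies $\LL_\lambda\Psi\ge1+x$, for a large $\Lambda$ independent of $\lambda$. Moreover, $u^\lambda-W\le\lambda^{-\beta}U_0\le C\lambda^{-\beta}(1+x)$ at $t=t_0$, and $u^\lambda-W\le C/\lambda$ at $x=1/\lambda$. The maximum principle, justified as in the second part of the proof of Lemma~\ref{lemPL}, yields $u^\lambda\le W+C\lambda^{-\mu}\Psi$. Together with \eqref{low}, this proves the lemma.
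\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmAsy}]
{\bf Step 1.} {\it Convergence.}
Fix $(x,t)\in Q$ and set
$$a(\lambda)=u^\lambda(x,t),\qquad d(\lambda)=2a(\lambda)-a(\lambda/2).$$
Both are bounded for $\lambda\ge2$. For $\theta\in[1,2]$, the number $d(\theta\lambda)$ is the slope of the chord of $s\mapsto u^\lambda(sx,st)$ over $[\theta/2,\theta]$. For a convex function this slope is nondecreasing in $\theta$. Lemma~\ref{lemConv} therefore gives
$$d(\theta\lambda)\ge d(\lambda)-C\lambda^{-\mu},\qquad1\le\theta\le2,$$
for large $\lambda$. Summing over dyadic scales, we get $d(\lambda')\ge d(\lambda)-C\lambda^{-\mu}$ for all $\lambda'\ge\lambda$. So $d$ has a limit $d_\infty$. Taking upper and lower limits in $2a(\lambda)=a(\lambda/2)+d(\lambda)$, we see that $a(\lambda)\to d_\infty$.

Thus $u^\lambda$ converges pointwise in $Q$ to a function $u^\infty\ge0$, which is positively homogeneous of degree one. By Lemma~\ref{lemConv}, $u^\infty$ is convex and the convergence is locally uniform.

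\smallskip
{\bf Step 2.} {\it Identification of the limit.}
Since $u^\lambda-\lambda^{-\beta}U_0$ is convex in $x$, we have $u^\lambda_x\to u^\infty_x$ a.e. Passing to the limit in the sense of distributions in the equation in \eqref{resc1}, we get $u^\infty_t=(u_x^\infty)^p$ a.e. By homogeneity, the tangent plane to $u^\infty$ at almost every point is therefore of the form $kx+k^pt$ with $k\ge0$. The set
$$\Sigma=\{k\ge0;\ kx+k^pt\le u^\infty\mbox{ in }Q\}$$
is admissible, and $u^\infty=\Phi_\Sigma$ a.e., hence everywhere.

When $x=pk_0^{p-1}|t|$, the function $k\mapsto kx+k^pt$ has a strict global maximum on $[0,\infty)$ at $k_0$. So $k_0>0$ belongs to an admissible set $\Sigma$ if and only if $\Phi_\Sigma(pk_0^{p-1},-1)=(p-1)k_0^p$. This gives uniqueness and proves (i).

\smallskip
{\bf Step 3.} {\it Proof of (ii).}
By \eqref{shape}, $v-V$ is nondecreasing in $x$. Hence $\kappa(t)=\lim_{x\to\infty}v=\lim_{x\to\infty}u/x$ exists in $[0,\infty]$, and
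\be\label{kappa}
v(x,t)\le\kappa(t)+V(x),\qquad u(x,t)\le\kappa(t)x+U_0(x).
\ee
Fix $t_1<0$. As $u_t\ge0$, \eqref{kappa} implies $\Phi_\Sigma\le\kappa(t_1)x$, so $\sup\Sigma\le\kappa(t_1)$.

Conversely, suppose that $k>\sup\Sigma$. For $\delta,\eps>0$ and $t\le t_1$, set
$$y=v(x+\delta,t)-V(x),\qquad z=y-k-\eps u_t(x+\delta,t),$$
and let $\LL$, $b$ be associated with $u(x+\delta,t)$. In $\{z>0\}$ we have $y>0$, so by \eqref{ident}
$$\LL z=\bigl(b-H'(V)\bigr)V'\le0.$$
In the same set, \eqref{shape} gives $u_t(x+\delta,t)\ge(y+V)^p-V^p\ge y^p$. Hence $0<z\le y-\eps y^p$, and so $z\le y\le\eps^{-\beta}$. Moreover, by \eqref{ap}, there is $\delta'>0$ such that $z<0$ for $x\le\delta'$. Consequently $0\le b\le K$ in $\{z>0\}$, for some constant $K$.

By (i) and the convexity of $u-U_0$, we have $v((K+3)s+\delta,-s)\le k$ for large $s$. Since $v-V$ is nondecreasing and $V$ is positive and decreasing, this gives $z(x,-s)\le0$ for $x\le(K+3)s$. The function
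$$\Psi=\eps^{-\beta}\exp\bigl(x-(K+3)s+(K+2)(t+s)\bigr)$$
thus dominates $z$ at $t=-s$ and for large $x$, and $\LL\Psi>0$ in $\{z>0\}$. Therefore $z\le\Psi$ for $-s\le t\le t_1$. Letting $s\to\infty$ and then $\eps\to0$, we obtain $y\le k$. Hence $\kappa(t_1)\le k$, and (ii) follows.

\smallskip
{\bf Step 4.} {\it Proof of (iii).}
The steady states are sublinear, so they have $\Sigma=\{0\}$. Conversely, if $\Sigma=\{0\}$, then $0\le v\le V$ by (ii) and \eqref{kappa}, and $|b|\le C/x$. The interior gradient estimate for $\LL v=0$ in $(x/2,2x)\times(t-x^2,t]$ gives $|v_x|\le Cx^{-1-\beta}$, hence $u_t\le Cx^{-1-\beta}$. Lemma~\ref{lemPL} now applies to $u(x,t)-u(x,t-h)$ for $h>0$ and gives $u_t\le0$. So $u_t\equiv0$.
\end{proof}

\section{Proof of Theorems~\ref{thmEx} and \ref{thmFin}}

The maximum of two solutions is in general only a subsolution. The next lemma provides a supersolution at bounded distance from it.

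\begin{lem}\label{lemSoft}
Let $W\in C^{2,1}$ satisfy $W_x\ge0$ and $W_t-W_{xx}\ge W_x^p$. Let $k>0$, $c\in\R$, $\ell=kx+k^pt+c$ and $\sigma=k^{p-2}$. Then
$$W\oplus\ell:=\sigma^{-1}\log\bigl(e^{\sigma W}+e^{\sigma\ell}\bigr)$$
satisfies the same two inequalities. If moreover $W\ge0$, then
\be\label{soft}
0\le W\oplus\ell-\max(W,\ell)\le\sigma^{-1}\min(1,e^{\sigma\ell}).
\ee
\end{lem}

\begin{proof}
Put $\widehat W=W\oplus\ell$, $\xi=W_x$ and $\theta=e^{\sigma\ell}/(e^{\sigma W}+e^{\sigma\ell})$. Then $\widehat W_x=\zeta:=\theta k+(1-\theta)\xi\ge0$ and
$$\widehat W_t-\widehat W_{xx}\ge\theta k^p+(1-\theta)\xi^p-\sigma\theta(1-\theta)(\xi-k)^2.$$
In terms of the second divided difference of $H$,
$$\theta k^p+(1-\theta)\xi^p-\zeta^p=\theta(1-\theta)(\xi-k)^2\,H[\xi,\zeta,k].$$
Since $H''$ is increasing on $[0,\infty)$, this divided difference is nondecreasing in each of its nonnegative arguments. It is thus at least $H[0,0,k]=\sigma$, which proves the first assertion. The middle term of \eqref{soft} equals $\sigma^{-1}\log(1+e^{-\sigma|W-\ell|})$, and $-|W-\ell|\le\min(0,\ell)$ when $W\ge0$. This gives \eqref{soft}.
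\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmEx}]
If $\Sigma=\{0\}$, take $u=U_\alpha$. Otherwise let $(k_j)_{j\ge1}$ be a finite or infinite sequence which is dense in $\Sigma\setminus\{0\}$. In the finite case, the lists below stop at its last index.

\smallskip
{\bf Step 1.} {\it Barriers.}
Fix $\alpha'\in(0,\alpha)$ and set $2\eta=U_{\alpha'}(1)-U_\alpha(1)>0$ and $\sigma_j=k_j^{p-2}$. Every sufficiently negative number $c_j$ satisfies
\be\label{cj}
c_j\le-jk_j,\qquad\sigma_j^{-1}\min\bigl(1,e^{\sigma_j(k_jx+c_j)}\bigr)\le2^{-j}\eta(1+x)\quad\mbox{for all }x\ge0.
\ee
With such $c_j$, define for $x\ge0$ and $t\le0$
$$\ell_j=k_jx+k_j^pt+c_j,\qquad\underline u_m=\max(U_\alpha,\ell_1,\dots,\ell_m),\qquad W_0=U_\alpha,\qquad W_j=W_{j-1}\oplus\ell_j.$$
By \eqref{soft} and induction,
\be\label{E}
\underline u_m\le W_m\le\underline u_m+E,\qquad E:=\sum_j\sigma_j^{-1}\min(1,e^{\sigma_j\ell_j})\le\eta(1+x).
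\ee
Since $\ell_j\le0$ for $x\le j$, we have $\underline u_m=U_\alpha$ for $x\le1$, and so $W_m(1,t)\le U_{\alpha'}(1)$.

\smallskip
{\bf Step 2.} {\it Approximation.}
As in \cite{JS}, we solve from time $-m$ and use a steady state as a boundary barrier. Let
$$M=\max\bigl(U_{\alpha'}'(0),k_1,\dots,k_m\bigr),\qquad H_m(\xi)=\min(|\xi|,M)^p.$$
As $H_m$ and $\underline u_m(\cdot,-m)$ are globally Lipschitz, the problem
$$w_t-w_{xx}=H_m(w_x)\ \mbox{ in }(0,\infty)\times(-m,0),\qquad w(0,t)=0,\qquad w(\cdot,-m)=\underline u_m(\cdot,-m)$$
has a classical solution $w_m$ with at most linear growth, and the comparison principle holds in this class.

The functions $U_\alpha,U_{\alpha'},\ell_1,\dots,\ell_m$ solve the truncated equation, and $W_m$ is a supersolution. Hence $\underline u_m\le w_m\le W_m$. Comparison on $[0,1]$ then gives
\be\label{bdry}
0\le w_m(x,t)\le U_{\alpha'}(x)\le Mx,\qquad0\le x\le1.
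\ee
For $0<h\le1$, the inequalities $w_m(x,t)\le w_m(x+h,t)\le w_m(x,t)+Mh$ thus hold at $x=0$ and at $t=-m$, hence everywhere. So $0\le\partial_xw_m\le M$, and $w_m$ solves the original equation.

The sequence $(w_m)$ is locally bounded, by \eqref{E}. By Lemma~\ref{lemApp}(ii), parabolic estimates and \eqref{bdry}, a subsequence converges to an ancient solution $u$, and
\be\label{sand}
\max\Bigl(U_\alpha,\sup_j\ell_j\Bigr)\le u\le\sup_mW_m\le\max\Bigl(U_\alpha,\sup_j\ell_j\Bigr)+E.
\ee

{\bf Step 3.} {\it Invariants.}
By \eqref{cj} and dominated convergence, $E\to0$ as $t\to-\infty$ for fixed $x$, and $E=o(x)$ as $x\to\infty$, uniformly in $t$. For fixed $x$, only the $\ell_j$ with $j<x$ can be positive, and these tend to $-\infty$ as $t\to-\infty$. So \eqref{sand} gives $\alpha(u)=\alpha$. It also gives $k_jx+k_j^pt\le\Phi_{\Sigma(u)}\le\Phi_\Sigma$ for all $j$, whence $\Sigma(u)=\Sigma$ by density.
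\end{proof}

We now take $\Sigma=\{0=k_0<k_1<\dots<k_N\}$ and introduce the shock speeds
$$s_j=\frac{k_j^p-k_{j-1}^p}{k_j-k_{j-1}}\quad(1\le j\le N),\qquad s_0=0,\qquad s_{N+1}=\infty.$$
We have $\Phi_\Sigma=k_jx+k_j^pt$ for $s_j<x/|t|<s_{j+1}$, and $s_j<pk_j^{p-1}<s_{j+1}$ if $j\ge1$. For small $\eta>0$, consider the following sectors of $Q$:
$$S_0^\eta=\{x\le(s_1-\eta)|t|\},\qquad S_j^\eta=\{(s_j+\eta)|t|\le x\le(s_{j+1}-\eta)|t|\},\quad1\le j\le N.$$

\begin{lem}\label{lemSec}
Let $\alpha(u)=\alpha$ and $\Sigma(u)=\Sigma$. There exist $c_1,\dots,c_N\in\R$ such that, for every small $\eta>0$, as $t\to-\infty$,
$$u-U_\alpha\to0\ \mbox{ uniformly in }S_0^\eta,\qquad u-k_jx-k_j^pt\to c_j\ \mbox{ uniformly in }S_j^\eta\quad(j\ge1).$$
\end{lem}

\begin{proof}
Recall that $v-V$ is nondecreasing in $x$ and that $0\le v\le k_N+V$. With Theorem~\ref{thmAsy}(i), this shows that for every small $\eta$, uniformly as $t\to-\infty$,
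\be\label{vsec}
v=k_j+o(1)\ \mbox{ in }S_j^\eta\quad(j\ge1),\qquad0\le v\le V+o(1)\ \mbox{ in }S_0^\eta.
\ee
The drift $b$ is bounded for $x\ge1$. So interior estimates for $\LL(v-k_j)=0$, together with $u_t=v_x+v^p$, give
\be\label{utsec}
|u_t(x,t)-k_j^p|\le C\sup_{[x-1,x+1]\times[t-1,t]}|v-k_j|,\qquad x\ge2,\quad0\le j\le N.
\ee

{\it The case $j\ge1$.} Put $a=s_j+\eta$ and $a'=s_{j+1}-\eta$. By \eqref{vsec}, there are $\nu>0$ and $t_1<0$ such that $|v-k_j|\le1$ and $a+\nu<b<a'-\nu$ in $S=S_j^\eta\cap\{t\le t_1\}$. Let
$$\Psi=e^{-\nu(x+at)}+e^{\nu(x+a't)},$$
the second term being omitted if $j=N$. Then $\LL\Psi>0$ in $S$, and $\Psi\ge1$ on the lateral boundary of $S$. Apply the maximum principle to $\pm(v-k_j)-\Psi$ from time $-s$ on, and let $s\to\infty$. By \eqref{vsec}, this gives $|v-k_j|\le\Psi$ in $S$.

In $S_j^{2\eta}$, both $\Psi$ and its integral with respect to $x$ are $O(e^{-\nu\eta|t|})$. By \eqref{utsec}, so is $u_t-k_j^p$. Integrating the derivatives of $u-k_jx-k_j^pt$, first along the ray $x=pk_j^{p-1}|t|$ and then in $x$, we obtain the assertion in $S_j^{2\eta}$.

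\smallskip
{\it The case $j=0$.} Put $a=s_1-\eta$ and $z(x,t)=u(x,t)-u(x,t-1)\ge0$. Then $\LL z\le0$ and $z(0,t)=0$. Moreover $z\to0$ uniformly in $S_0^\eta$ as $t\to-\infty$. Indeed, this follows from Theorem~\ref{thmMon} for bounded $x$, and from \eqref{utsec} and \eqref{vsec} (with $\eta/2$) for large $x$.

Choose $R$ and $t_1$ such that, in $S=S_0^\eta\cap\{t\le t_1\}$, we have $z\le1$, and $b\le a/4$ for $x\ge R$. Take a convex function $\zeta\in C^2([0,\infty))$ which is constant on $[0,R]$, equals $x$ for large $x$, and satisfies $\zeta''\le a/4$. Then $\zeta\ge x$ and $0\le\zeta'\le1$. With $\nu=a/4$, the function $\Psi=e^{\nu(\zeta(x)+at)}$ satisfies
$$\LL\Psi=\nu\bigl(a-\zeta''-\nu(\zeta')^2-b\zeta'\bigr)\Psi>0\quad\mbox{in }S,$$
and $\Psi\ge1$ for $x=a|t|$. As before, $z\le\Psi$ in $S$. Consequently
$$0\le u(x,t)-U_\alpha(x)=\sum_{i\ge0}z(x,t-i)\le C\Psi(x,t)\quad\mbox{in }S,$$
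and the right-hand side tends to $0$ uniformly in $S_0^{2\eta}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmFin}]
Lemma~\ref{lemSec} shows that the limits \eqref{phases} exist. It also shows that replacing $u(x,t)$ by $u(x,t+\tau)$ changes $c_j$ into $c_j+k_j^p\tau$.

To realize a given vector $(c_1,\dots,c_N)$, we may therefore assume \eqref{cj}. The solution in \eqref{sand} satisfies $\ell_j\le u\le W_N$. Along the ray $x=pk_j^{p-1}|t|$, the differences $\ell_j-U_\alpha$ and $\ell_j-\ell_i$ ($i\ne j$) tend to $+\infty$. Hence $W_N-\ell_j\to0$ along this ray, and \eqref{phases} holds.

Finally, let $u,\hat u$ have the same $\alpha,\Sigma,c_1,\dots,c_N$, both being defined for $t<0$. Lemma~\ref{lemSec} says nothing near the shocks, so we penalize these regions by a supersolution containing additional slopes. Define $\bar k_j\in(k_{j-1},k_j)$ by $p\bar k_j^{p-1}=s_j$, and let $\bar\ell_j=\bar k_jx+\bar k_j^pt$. Since $\bar k_j\notin\Sigma$, we have $\bar\ell_j>\Phi_\Sigma$ on the ray $x=s_j|t|$. Hence there are small $\eta,\gamma>0$ such that
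$$\bar\ell_j\ge\Phi_\Sigma+\gamma|t|\quad\mbox{in }G_j:=\bigl\{(s_j-\eta)|t|\le x\le(s_j+\eta)|t|\bigr\},\qquad1\le j\le N.$$
Repeated use of Lemma~\ref{lemSoft} gives a supersolution $W$ lying above $U_\alpha$, above all the $\ell_j=k_jx+k_j^pt+c_j$, and above all the $\bar\ell_j$. For $\eps>0$ set
$$z=(u-\hat u)+\eps(u-W).$$
Then $\LL z\le0$ by \eqref{conv}, and $z\le(1+\eps)u$. As $t\to-\infty$, we have $z\le o(1)$ in each $S_j^\eta$ by Lemma~\ref{lemSec}, and $z\le o(|t|)-\eps\gamma|t|$ in each $G_j$ by Theorem~\ref{thmAsy}(i). These sets cover $Q$, so Lemma~\ref{lemPL} gives $z\le0$. Letting $\eps\to0$ we get $u\le\hat u$, and exchanging the two solutions completes the proof.
\end{proof}

\section{Appendix: proof of Proposition~\ref{propAp}}

We need two local estimates, of Li-Yau and Bernstein type. They are versions of \cite[Theorems~7 and~8]{CS}, and the auxiliary function used for (i) is taken from that paper.

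\begin{lem}\label{lemApp}
Let $p>2$, $\eps\in(0,1]$, and let $w$ be a classical solution of $w_t-\eps\Delta w=|\nabla w|^p$ in a neighborhood of $\mathcal C$.

(i) If $\eps=1$, then $\frac12|\nabla w|^p-w_t\le C(n,p)$ at $(0,0)$.

(ii) If $|w|\le M$ in $\mathcal C$, then $|\nabla w(0,0)|\le C(n,p,M)$.
\end{lem}

\begin{proof}
Let $\LL=\partial_t-\eps\Delta-DH(\nabla w)\cdot\nabla$. In each case it suffices to bound the number $A$ of Lemma~\ref{lemLoc}, which we may assume to be large.

(i) Let $\phi=\frac12|\nabla w|^p+|\nabla w|^2-w_t$ and $m=p$. Since $\LL w_t=0$ and $\LL\nabla w=0$, we have $\LL\phi\le-2|D^2w|^2\le-\frac2n(\Delta w)^2$. Put $F=\phi+|\nabla w|^p$. At $P$, where $\phi\ge A$ is large,
$$-\Delta w=\phi+\tfrac12|\nabla w|^p-|\nabla w|^2\ge F/4.$$
Therefore, at this point,
$$\frac{F^2}{8n}\le-\LL\phi\le C\phi(\phi/A)^{2/p}+CF^{1-1/p}\phi(\phi/A)^{1/p}\le CA^{-1/p}F^2,$$
and $A\le C(n,p)$.

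(ii) Let $G=M+1-w\in[1,2M+1]$, $\phi=|\nabla w|/G$ and $m=1$. Where $\phi>0$,
$$0\ge\LL|\nabla w|=G\,\LL\phi+(p-1)\phi|\nabla w|^p-2\eps\nabla G\cdot\nabla\phi.$$
Hence, at $P$,
$$\phi^{p+1}\le\eps\Delta\phi-\phi_t+C(\phi^{p-1}+\phi)|\nabla\phi|\le C\phi^{p+1}/A,$$
and $A\le C(n,p,M)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propAp}]
By Lemma~\ref{lemApp}(i) and scaling, $u_t\ge\frac12|\nabla u|^p-Cx_n^{-1-\beta}$. By Young's inequality, along any $C^1$ path $X(\tau)$ in $\Rnp$,
\be\label{path}
\frac{d}{d\tau}u(X(\tau),\tau)\ge-C\bigl(|X'(\tau)|^{1+\beta}+X_n(\tau)^{-1-\beta}\bigr).
\ee
Fix $(x,t)$, let $\theta=\frac14\min(x_n^2,|t|)$, and take
$$X(\tau)=\Bigl(\tilde x,\ x_n\bigl(1-|\tau-t|/\theta\bigr)^{1/2}\Bigr),\qquad|\tau-t|\le\theta.$$
This path passes through $x$ at time $t$ and lies on the boundary, where $u=0$, at times $t\pm\theta<0$. Since $(1+\beta)/2<1$, the right-hand side of \eqref{path} is integrable. Integrating over $(t-\theta,t)$ and over $(t,t+\theta)$, we find
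$$|u(x,t)|\le C\bigl(x_n^{1+\beta}\theta^{-\beta}+\theta x_n^{-1-\beta}\bigr)\le Cx_n^{1+\beta}\theta^{-\beta}.$$
This is the first estimate in \eqref{ap}.

Now let $r=x_n/2$ and $w(y,s)=\theta^\beta r^{-1-\beta}u(x+ry,t+\theta s)$. Then $w_s-\eps\Delta w=|\nabla w|^p$ with $\eps=\theta/r^2\le1$, and $|w|\le C(n,p)$ in $\mathcal C$ by the first estimate. Lemma~\ref{lemApp}(ii) gives $|\nabla u(x,t)|\le C(r/\theta)^\beta$, which is the second one.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCS} {\sc A. Bressan, L. Caravenna, W. Shen}, Local asymptotic patterns for viscous approximations of conservation laws, Preprint arXiv:2605.00189 (2026).

\bibitem{Ch} {\sc L.D. Chabi}, Local existence and blow-up behavior for the diffusive Hamilton-Jacobi equation in a half-space with unbounded initial data, Preprint arXiv:2606.25624 (2026).

\bibitem{CS} {\sc L.D. Chabi, Ph. Souplet}, Classification of entire and ancient solutions of the diffusive Hamilton-Jacobi equation, Preprint arXiv:2507.12214 (2025).

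\bibitem{FPS} {\sc R. Filippucci, P. Pucci, Ph. Souplet}, A Liouville-type theorem in a half-space and its applications to the gradient blow-up behavior for superquadratic diffusive Hamilton-Jacobi equations, Comm. Partial Differential Equations 45 (2020) 321--349.

\bibitem{GS} {\sc Th. Gallay, A. Scheel}, Viscous shocks and long-time behavior of scalar conservation laws, arXiv:2306.13341 (2023).

\bibitem{Ha} {\sc R.S. Hamilton}, A matrix Harnack estimate for the heat equation, Comm. Anal. Geom. 1 (1993) 113--126.

\bibitem{Ho} {\sc E. Hopf}, Generalized solutions of non-linear equations of first order, J. Math. Mech. 14 (1965) 951--973.

\bibitem{JS} {\sc M. Jleli, B. Samet}, Nonstationary entire solutions of the diffusive Hamilton-Jacobi equation in a half-space, Preprint arXiv:2612.09992 (2026).

\bibitem{LSU} {\sc O.A. Lady\v{z}enskaja, V.A. Solonnikov, N.N. Ural'ceva}, Linear and quasilinear equations of parabolic type, Transl. Math. Monogr. 23, Amer. Math. Soc., Providence, RI, 1968.

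\bibitem{La} {\sc Ph. Lauren\c{c}ot}, Non-diffusive large time behaviour for a degenerate viscous Hamilton-Jacobi equation, arXiv:0807.4657 (2008).

\bibitem{LY} {\sc P. Li, S.-T. Yau}, On the parabolic kernel of the Schr\"odinger operator, Acta Math. 156 (1986) 153--201.

\bibitem{Li} {\sc P.-L. Lions}, Quelques remarques sur les probl\`emes elliptiques quasilin\'eaires du second ordre, J. Anal. Math. 45 (1985) 234--254.

\bibitem{Ol} {\sc O.A. Oleinik}, Discontinuous solutions of non-linear differential equations, Uspekhi Mat. Nauk 12 (1957), no.~3, 3--73.

\bibitem{PS} {\sc A. Porretta, Ph. Souplet}, Classification of solutions of an elliptic Hamilton-Jacobi equation, Preprint arXiv:2510.00146 (2025).

\bibitem{PV} {\sc A. Porretta, L. V\'eron}, Asymptotic behaviour for the gradient of large solutions to some nonlinear elliptic equations, Adv. Nonlinear Stud. 6 (2006) 351--378.

\end{thebibliography}
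\end{document}
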